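\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Speed of unbounded Michelson-Sivashinsky fronts]
{THE SPEED OF UNBOUNDED FLAME FRONTS\\ IN THE MICHELSON-SIVASHINSKY EQUATION}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the Michelson-Sivashinsky equation
$$u_t-u_{xx}=u_x^2+(-\partial_x^2)^{1/2}u$$
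on the whole real line, with bounded initial data and no periodicity assumption.
It describes a hydrodynamically unstable flame whose wrinkles may become arbitrarily large.
Whether such a flame can keep accelerating in the absence of noise has long been debated.

\smallskip
$\bullet$ We prove that it cannot. Every solution grows at most linearly in time,
and its speed $\limsup_{t\to\infty}t^{-1}\sup_xu$ is at most $2$.

\smallskip
$\bullet$ The steady pole solutions of Thual, Frisch and H\'enon have speed at most $1/4$, whatever their period.
We prove that this saturation value is not a bound on the line.
For a generic initial perturbation vanishing at infinity, the speed is at least $1/4+\eta$,
where $\eta>0$ is an absolute constant.

\smallskip
$\bullet$ We obtain a Liouville type theorem: if an ancient solution has oscillation $o(|t|)$,
then $e^u$ is an entire function of $x$ of exponential type at most $1$. The value $1$ is optimal.

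\smallskip
$\bullet$ The main tool is a pointwise estimate of Li-Yau type with explicit constants,
namely $(-\partial_x^2)^{1/2}u\le 2+(t^{-1}\osc u_0)^{1/2}$.

\smallskip
The proofs combine the maximum principle along moving lines of the complex plane with the three lines theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background on the Michelson-Sivashinsky equation}

A planar premixed flame is unstable, because the gas expands as it burns.
This is the Darrieus-Landau instability.
For weak expansion, Sivashinsky \cite{Si} (see also \cite{MS}) derived the equation
$\Phi_t=\Phi_{xx}+\frac12\Phi_x^2+\frac\gamma2\Lambda\Phi$
for the displacement $\Phi$ of the front towards the fresh gas, in the frame of the planar flame.
Here $\gamma>0$ measures the expansion and
$$\Lambda f(x)=(-\partial_x^2)^{1/2}f(x)=\frac1{2\pi}\int_\R\frac{2f(x)-f(x+\xi)-f(x-\xi)}{\xi^2}\,d\xi .$$
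The substitution $\Phi(x,t)=2u(\gamma x/2,\gamma^2t/4)$ removes the parameter and gives
\begin{equation}\label{MS}
u_t-u_{xx}=u_x^2+\Lambda u,\qquad x\in\R .
\end{equation}

The nonlocal term has the destabilizing sign, so \eqref{MS} has no comparison principle.
Near the flat front, the mode $e^{ikx}$ grows at the rate $|k|-k^2$, and all long waves are unstable.
Wrinkling increases the length of the flame, and with it the speed.
We measure the gain in speed over the planar flame by
$$c(u):=\limsup_{t\to\infty}\ \frac1t\,\sup_{x\in\R}u(x,t).$$

\subsection{Background on flame speeds}

\subsubsection{Pole solutions}
Most of the theory of \eqref{MS} concerns a family of exact solutions.

\begin{itemize}
\item There are $L$-periodic solutions for which $e^u$ is a trigonometric polynomial of a fixed degree $N$.
Its complex zeros are the poles of $u_x$, and they obey a system of ordinary differential equations
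(Lee and Chen \cite{LC}; Thual, Frisch and H\'enon \cite{TFH}).

\item A steady configuration of poles gives a front of speed $k-k^2$, where $k=2\pi N/L$.
The simplest examples are
\begin{equation}\label{cell}
u(x,t)=(k-k^2)t+\log\bigl(1+\sqrt{1-k^2}\,\cos kx\bigr),\qquad 0<k<1 .
\end{equation}

\item Linear stability analysis \cite{VM} selects a front with a single cusp, whose speed tends to $1/4$ as $L\to\infty$.
Pole theory thus predicts that the speed saturates at $1/4$ in large domains.
\end{itemize}

\subsubsection{Self-acceleration}
Computations in large domains do not agree with this prediction.

\begin{itemize}
\item In wide channels new cusps keep appearing \cite{GS},
and computed expanding flames accelerate according to a power law \cite{FSF}.
An instability of the pole solutions was put forward in \cite{RAS}.

\item Other authors attribute these effects to physical or numerical noise,
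to which wide fronts are extremely sensitive \cite{Jo,OGKP,Ka,FPM,KO}.
For a channel of fixed width, it is conjectured in \cite[Section 3]{KO} that without noise
every smooth front approaches the single cusp, so that no acceleration occurs.
\end{itemize}

These arguments rest on simulations, on linearization, or on solutions with finitely many poles.
They do not cover general solutions on the line,
where there is no largest wrinkle and new length scales become active for all time.

\subsubsection{Rigorous estimates}

\begin{itemize}
\item If $u_x(\cdot,0)\in L^2(\R)$, the energy inequality gives global existence and
$\|u_x(t)\|_2\le e^{t/4}\|u_x(0)\|_2$.

\item For a fixed period, the existence of a compact attractor is proved in \cite{GH},
and branches of steady states are studied in \cite{CGS}.

\item For the equation with $\Lambda$ replaced by $(-\Delta)^\alpha$, $\alpha<1/2$, in any dimension,
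Ibdah \cite{Ib} proved a gradient bound which is exponential in time,
for data that are periodic or vanish at infinity.
\end{itemize}

On the line, we know of no earlier bound on the growth of general solutions which is better than exponential.
In particular, the following two questions were open.
\begin{align}
&\hbox{Is the speed $c(u)$ finite for every bounded initial front?}\label{Q1}\\
&\hbox{Is it always at most the saturation value $1/4$?}\label{Q2}
\end{align}

\subsection{Aims of the paper}
We settle both questions.

\begin{itemize}
\item The answer to \eqref{Q1} is yes, with a bound that does not depend on the initial front.
\item The answer to \eqref{Q2} is no, and the failure is generic among perturbations that vanish at infinity.
\end{itemize}

\section{Main results}

Let $BUC$ be the space of bounded, uniformly continuous functions on $\R$. We put
$$X=\{f:\ f,f',f''\in BUC\},\qquad X_0=\{f\in X:\ f,f',f''\to0\ \hbox{as }|x|\to\infty\}.$$
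Both are Banach spaces for the norm $\|f\|_X=\|f\|_\infty+\|f'\|_\infty+\|f''\|_\infty$.
We write $\osc f=\sup f-\inf f$ and $u(t)=u(\cdot,t)$.

\begin{defi}
A \emph{solution} on an interval $I$ is a real function $u\in C(I;X)\cap C^1(I;BUC)$ which satisfies \eqref{MS}.
It is \emph{ancient} if $I=(-\infty,0)$.
\end{defi}

Each $u_0\in X$ is the initial value of a unique maximal solution (see Lemma~\ref{lemLocal}).

\subsection{Universal speed bound on the whole line}

Our first result answers \eqref{Q1}.

\begin{thm}\label{thmSpeed}
Let $u_0\in X$ and $\omega=\osc u_0$. Then the solution of \eqref{MS} with $u(0)=u_0$ is global, and
\begin{equation}\label{twosided}
\inf u_0-10\,\omega-41\,t\ \le\ u(x,t)\ \le\ \sup u_0+2t+2\sqrt{\omega t},\qquad x\in\R,\ t\ge0 .
\end{equation}
In particular $c(u)\le2$. Moreover, there is an absolute constant $C$ such that
\begin{equation}\label{surface}
\frac1{T^2}\int_0^T\!\!\int_{x_0-T}^{x_0+T}u_x^2\,dx\,dt\le C\Bigl(1+\frac\omega T\Bigr),
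\qquad x_0\in\R,\ T\ge1 .
\end{equation}
\end{thm}

Linear growth is the best possible, by \eqref{cell}.
The quantity $u_x^2$ represents the excess length of the flame,
so \eqref{surface} is a universal bound on the mean burning rate.

\subsection{Fronts which outrun the pole solutions}

Our second result answers \eqref{Q2}.

\begin{thm}\label{thmFast}
There exist $\eta>0$ and a dense $G_\delta$ subset $\mathcal G$ of $X_0$ such that,
for every $u_0\in\mathcal G$, the solution of \eqref{MS} satisfies
$$c(u)\ge\tfrac14+\eta .$$
\end{thm}

The initial perturbation can thus be arbitrarily small, and no forcing is present.
The excess speed comes from deformations of the front whose size is comparable to $t$.
The next statement shows that such deformations are necessary.

\begin{prop}\label{propThin}
Let $u$ be a solution on $[0,\infty)$ and let $w=\limsup_{t\to\infty}t^{-1}\osc u(t)$. Then
$$c(u)\le\inf_{a>0}\Bigl(\frac{(1+a)^2}4+\frac w{\pi a}\Bigr).$$
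In particular $c(u)\le1/4$ if $\osc u(t)=o(t)$.
\end{prop}

\begin{remark}\label{remPer}
(i) Theorem~\ref{thmFast} has no periodic counterpart.
The proof of Proposition~\ref{propThin} also gives $c(u)\le1/4$ when $u_0$ is periodic.

(ii) By Theorems~\ref{thmSpeed} and \ref{thmFast}, the maximal speed $c_*=\sup_{u_0\in X}c(u)$ satisfies
$$1/4<c_*\le2 .$$
We do not determine $c_*$, and the constant $\eta$ given by the proof is very small.
We also do not know whether the upper limit defining $c(u)$ is a limit.
The method is specific to one space dimension.
\end{remark}

\subsection{Liouville type theorem for ancient solutions}

\begin{thm}\label{thmAncient}
Let $u$ be an ancient solution of \eqref{MS} such that $\osc u(t)=o(|t|)$ as $t\to-\infty$.
Then, for every $t<0$, the function $\psi=e^{u(t)}$ extends to an entire function satisfying
$$|\psi(x+iy)|\le e^{|y|}\sup_\R\psi,\qquad x,y\in\R .$$
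Moreover $\Lambda u\le1$.
\end{thm}

\begin{remark}
By the Paley-Wiener theorem, the Fourier transform of $e^{u(t)}$ is supported in $[-1,1]$,
the closure of the set of unstable wave numbers.
The solutions \eqref{cell} show that this interval cannot be reduced.
The theorem applies, for instance, to all steady fronts $u=\sigma t+f(x)$ with $f\in X$.
\end{remark}

\subsection{Estimate of Li-Yau type}

The three theorems above rely on the following estimate.

\begin{thm}\label{thmLY}
Let $u$ be a solution of \eqref{MS} on $[0,T)$ and let $\omega=\osc u(0)$. Then
\begin{equation}\label{LY}
u_t-u_{xx}-u_x^2=\Lambda u\le2+\sqrt{\frac\omega t}\qquad\hbox{in }\R\times(0,T).
\end{equation}
\end{thm}

For the equation $u_t-u_{xx}=u_x^2$, the inequality of Li and Yau \cite{LY} reads $-u_{xx}\le1/(2t)$.
Estimate \eqref{LY} is a one-sided bound of the same kind for the square root of $-\partial_x^2$.
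Its constant term accounts for the instability.

\subsection{Outline of proofs}

The argument has four stages.

\begin{itemize}
\item Stage 1. The function $\psi=e^u$ is entire in $x$, and solves a linear equation in the upper half-plane.
\item Stage 2. The Li-Yau type estimate (Theorem~\ref{thmLY}).
\item Stage 3. Two-sided bounds and global existence (Theorem~\ref{thmSpeed}).
\item Stage 4. Fast fronts, thin fronts and ancient solutions
(Theorem~\ref{thmFast}, Proposition~\ref{propThin}, Theorem~\ref{thmAncient}).
\end{itemize}

Stage 1 rests on the identity $\psi\Lambda u=i\psi_x+(\Lambda u-iu_x)\psi$,
in which the coefficient $\Lambda u-iu_x$ extends holomorphically to the upper half-plane.

In Stage 2, the maximum principle bounds $\psi$ on horizontal lines in terms of the past values of $\sup\Lambda u$.
In the other direction, the Phragm\'en-Lindel\"of principle bounds $\Lambda u$ in terms of the size of $\psi$ on one such line.
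A bound $K$ in the past gives a bound of order $\sqrt K$ at present, and the estimate closes.

For Theorem~\ref{thmFast}, we start from a wave packet with the most unstable wave number, $1/2$.
The wrinkled part of the front advances and the rest lags behind.
This creates a large bulge, on which $\Lambda u$ is positive on average.
We turn this into a proof without describing the individual wrinkles,
by means of a reverse differential inequality for the maximum of $|\psi|$ on horizontal lines.

Section~\ref{SecLY} contains Stages 1 and 2, and Section~\ref{SecSpeed} contains Stage 3.
Stage 4 occupies Sections~\ref{SecFast} and \ref{SecThin}.
The local theory is recalled in the appendix.

\section{Proof of the Li-Yau type estimate (Theorem~\ref{thmLY})}\label{SecLY}

\subsection{Notation}

Let $G_t=e^{t\partial_x^2}$ be the heat semigroup and let $P_y=e^{-y\Lambda}$ be the Poisson semigroup.
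The kernel $p_y(x)=\frac{y}{\pi(x^2+y^2)}$ of $P_y$ satisfies
\begin{equation}\label{kernel}
\partial_yp_y(x)=\frac{x^2-y^2}{\pi(x^2+y^2)^2},\qquad
|\partial_xp_y|\le\frac{p_y}y,\qquad|\partial_yp_y|\le\frac{p_y}y .
\end{equation}
We write $z=x+iy$ and $\HH=\{\im z>0\}$. A \emph{strip} is a set $\{|\im z|\le b\}$ with $b<\infty$.

Given a solution $u$, we set $\psi=e^u$ and, for $y\ge0$,
$$U(x,y,t)=P_yu(t)(x),\qquad V=-U_y=P_y\Lambda u,\qquad v(y,t)=\sup_xV(x,y,t).$$
The function $v$ is continuous.
The positive and negative parts of $\partial_yp_y$ both have integral $1/(\pi y)$. Hence
\begin{equation}\label{vbound}
v(y,t)\le v(0,t)=\sup\Lambda u(t),\qquad v(y,t)\le\frac{\osc u(t)}{\pi y}.
\end{equation}
Since $U$ is harmonic in $(x,y)$, the function
$$W(z,t)=-U_y-iU_x=P_y(\Lambda u-iu_x)$$
is holomorphic in $\HH$, and $\re W=V$.
It is bounded and uniformly continuous on $\overline\HH\times J$ for each compact time interval $J$.

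\subsection{A linear equation in the upper half-plane}

\begin{lem}\label{lemExt}
Let $u$ be a solution on $[0,T]$.

(i) For $t\in(0,T]$, the function $\psi(\cdot,t)$ extends to an entire function.
The extension is continuous in $(z,t)$, and is bounded on each strip, locally uniformly for $t\in(0,T]$.
It satisfies
\begin{equation}\label{lin}
\psi_t=\psi_{zz}+i\psi_z+W\psi\qquad\hbox{in }\overline\HH\times(0,T].
\end{equation}

(ii) If $\psi(\cdot,0)$ extends to an entire function which is bounded on each strip,
then the same conclusions hold with $[0,T]$ in place of $(0,T]$.
\end{lem}

\begin{proof}
(i) On the real axis, \eqref{MS} gives $\psi_t=\psi_{xx}+\psi\Lambda u$.
Since $\psi_x=u_x\psi$, this is \eqref{lin} for real $z$.

To extend $\psi$ we use the parameter trick (see \cite{An}).
For $\zeta\in\overline\HH$, consider the linear problem on the real line
$$\phi_t=\phi_{xx}+(i+\zeta)\phi_x+W(x+\zeta t,t)\phi,\qquad\phi(0)=\psi(0),$$
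in its integral form
$$\phi(t)=G_t\psi(0)+\int_0^t\Bigl[(i+\zeta)\,\partial_xG_{t-s}\phi(s)
+G_{t-s}\bigl(W(\cdot+\zeta s,s)\phi(s)\bigr)\Bigr]ds .$$
The integrand is bounded by $C(1+|\zeta|)(t-s)^{-1/2}\|\phi(s)\|_\infty$.
So the problem has a unique bounded continuous solution $\phi^\zeta$,
and the Picard iterates converge to it uniformly for $x\in\R$, $t\in[0,T]$ and $\zeta$ in bounded sets.
Each iterate is continuous in $(x,t,\zeta)$ and holomorphic in $\zeta\in\HH$.
The same is therefore true of $\phi^\zeta(x,t)$.

For real $\zeta$, uniqueness gives
\begin{equation}\label{shift}
\phi^\zeta(x,t)=\psi(x+\zeta t,t).
\end{equation}
Hence the formula $\psi(z,t):=\phi^{z/t}(0,t)$ extends $\psi(\cdot,t)$ holomorphically to $\HH$ when $t>0$.
Since $\psi$ is real on $\R$, Schwarz reflection makes it entire.

A function which is holomorphic in $\HH$, continuous in $\overline\HH$ and zero on $\R$ vanishes identically.
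We use this fact twice.
First, it shows that \eqref{shift} holds for all $\zeta\in\overline\HH$.
Thus $\psi(x+iy,t)=\phi^{iy/t}(x,t)$ for $y\ge0$, which gives the boundedness on strips.
By Cauchy's formula, $\psi_z$ and $\psi_{zz}$ are also continuous and bounded on strips.
Second, it shows that the identity
$$\psi(z,t)-\psi(z,s)=\int_s^t(\psi_{zz}+i\psi_z+W\psi)(z,\tau)\,d\tau,\qquad0<s<t\le T,$$
extends from $z\in\R$ to $z\in\overline\HH$. This proves \eqref{lin}.

(ii) We repeat the argument for the problem
$$\phi_t=\phi_{xx}+i\phi_x+W(x+\zeta,t)\phi,\qquad\phi(x,0)=\psi(x+\zeta,0).$$
For real $\zeta$ its solution is $\psi(x+\zeta,t)$.
Hence $\psi(x+iy,t)=\phi^{iy}(x,t)$ for $y\ge0$ and all $t\in[0,T]$.
\end{proof}

At the times covered by Lemma~\ref{lemExt}, we define
$$M(y,t)=\sup_{x\in\R}\log|\psi(x+iy,t)|.$$
This function is even in $y$, and it is convex in $y$ by Hadamard's three lines theorem. In particular
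\begin{equation}\label{Mmono}
\sup u(t)=M(0,t)\le M(y,t).
\end{equation}

\subsection{Three inequalities}

The first inequality bounds $\psi$ along a horizontal line that moves with constant velocity.

\begin{lem}\label{lemLine}
Assume that the conclusions of Lemma~\ref{lemExt} hold on $[s,t]$.
Let $y:[s,t]\to[0,\infty)$ be affine, with slope $a\in\R$, and put
$$\Theta=\frac{(1+a)^2}4\,(t-s)+\int_s^tv(y(\tau),\tau)\,d\tau .$$
Then
\begin{equation}\label{line1}
|\psi(\cdot+iy(t),t)|\le e^{\Theta}\,G_{t-s}|\psi(\cdot+iy(s),s)| .
\end{equation}
In particular,
\begin{equation}\label{line2}
M(y(t),t)\le M(y(s),s)+\Theta .
\end{equation}
\end{lem}

\begin{proof}
Let $b=(1+a)/2$. By \eqref{lin}, the function $\phi(x,\tau)=\psi(x+iy(\tau),\tau)$ solves
$\phi_\tau=\phi_{xx}+2ib\phi_x+W\phi$, where $W$ is evaluated at $(x+iy(\tau),\tau)$.
So $\chi=e^{ibx}\phi$ is a bounded solution of $\chi_\tau=\chi_{xx}+(b^2+W)\chi$.
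Kato's inequality gives
$$|\chi|_\tau-|\chi|_{xx}\le\bigl(b^2+v(y(\tau),\tau)\bigr)|\chi|$$
in the sense of distributions.
Now \eqref{line1} follows from the maximum principle for bounded subsolutions of the heat equation.
\end{proof}

The second inequality goes from the complex plane back to the real axis.
It is a version, in a strip, of the classical Phragm\'en-Lindel\"of estimates
for functions of exponential type (see \cite{Le}).

\begin{lem}\label{lemBern}
Let $u$ be a solution on $[0,T]$. For $t\in(0,T]$ and $y>0$ we have
$$\sup\Lambda u(t)\le\frac{M(y,t)-\inf_xU(x,y,t)}y .$$
\end{lem}

\begin{proof}
Let $K$ be the right-hand side, and put $\Sigma(x,r)=\log|\psi(x+ir,t)|-U(x,r,t)$.
This function is subharmonic and bounded above in $\R\times(0,y)$.
It vanishes for $r=0$, and it is at most $Ky$ for $r=y$.
By the Phragm\'en-Lindel\"of principle, $\Sigma(x,r)\le Kr$ for $0\le r\le y$.
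Hence $\Sigma_r(x,0)\le K$. Since $\psi$ is positive on the real axis,
$$\Sigma_r(x,0)=\re\bigl(i\psi_x/\psi\bigr)-U_y(x,0,t)=\Lambda u(x,t).\qedhere$$
\end{proof}

The third inequality replaces the minimum principle, which \eqref{MS} lacks.

\begin{lem}\label{lemPoisson}
Let $u$ be a solution on $[s,t]$. Then $U(x,y,t)\ge\inf u(s)$ for all $x\in\R$ and $y\ge t-s$.
\end{lem}

\begin{proof}
Applying $P_y$ to \eqref{MS}, we get
\begin{equation}\label{eqU}
U_t+U_y-U_{xx}=P_y(u_x^2)\ge0 .
\end{equation}
So $(x,\tau)\mapsto U(x,y-t+\tau,\tau)$ is a bounded supersolution of the heat equation on $\R\times[s,t]$.
At time $s$ it is at least $\inf u(s)$, and the maximum principle applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thmLY}}

It is enough to prove \eqref{LY} for $u(\cdot+s)$ with $s>0$, and then to let $s\to0$.
So we may assume that the conclusions of Lemma~\ref{lemExt} hold down to $t=0$.
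It is also enough to prove \eqref{LY} for every number $\omega>\osc u(0)$. We fix such an $\omega$ and set
$$k(t)=\sup\Lambda u(t),\qquad K(t)=\int_0^tk(\tau)\,d\tau,\qquad\overline K(t)=2t+2\sqrt{\omega t}.$$

\smallskip
{\bf Step 1.} {\it A closed inequality.}
Let $y\ge t>0$. We apply \eqref{line2} to the line of height $y\tau/t$, $0\le\tau\le t$.
With the first bound in \eqref{vbound}, this gives
$$M(y,t)\le\sup u(0)+\frac{(y+t)^2}{4t}+K(t).$$
By Lemma~\ref{lemPoisson}, $U(\cdot,y,t)\ge\inf u(0)$. Lemma~\ref{lemBern} then yields
\begin{equation}\label{closed}
k(t)\le\frac{\omega+K(t)+t/4}y+\frac12+\frac y{4t},\qquad y\ge t>0 .
\end{equation}

\smallskip
{\bf Step 2.} {\it Comparison.}
Suppose that $K(t)\le\overline K(t)$ at some time $t>0$.
We choose $y=\bigl(t^2+4t(\omega+\overline K(t))\bigr)^{1/2}$ in \eqref{closed}.
Writing $\sigma=\sqrt{\omega/t}>0$, we obtain
\begin{equation}\label{strict}
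k(t)\le\frac12+\sqrt{\frac14+\frac{\omega+\overline K(t)}t}
=\frac12+\sqrt{\frac94+2\sigma+\sigma^2}<2+\sigma=\overline K'(t).
\end{equation}
Since $k$ is bounded near $0$, we have $K(t)<\overline K(t)$ for small $t>0$.
If there were a first time $t_1>0$ with $K(t_1)=\overline K(t_1)$,
then \eqref{strict} would hold on $(0,t_1]$, and integration would give $K(t_1)<\overline K(t_1)$.
Therefore $K<\overline K$ on $(0,T)$. So \eqref{strict} holds for all $t\in(0,T)$, and this is \eqref{LY}.
\qed

\section{Proof of the universal speed bound (Theorem~\ref{thmSpeed})}\label{SecSpeed}

Adding a constant to $u$, we may assume that $\inf u_0=0$.
Let $[0,T_{\max})$ be the maximal interval of existence.

\smallskip
{\bf Step 1.} {\it Upper bound.}
By Theorem~\ref{thmLY}, $\psi_t-\psi_{xx}\le(2+\sqrt{\omega/t})\psi$ on the real axis.
The maximum principle gives the upper bound in \eqref{twosided} for $t<T_{\max}$.

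\smallskip
{\bf Step 2.} {\it Weighted averages.}
Fix $x_0\in\R$ and $T\in(0,T_{\max})$, and let $H=2\omega+3T$. By Step 1, $u\le H$ on $\R\times[0,T]$.
For $y\ge0$ and $0\le s\le T$, set
$$F(y,s)=\bigl(G_{T-s}P_yu(s)\bigr)(x_0),\qquad
E(y,s)=\Bigl[\bigl(G_{T-s}P_y(u_x^2(s))\bigr)(x_0)\Bigr]^{1/2}.$$
Equation \eqref{eqU} gives
\begin{equation}\label{F1}
F_s+F_y=E^2 .
\end{equation}
Since $U_{yy}=-U_{xx}=-(\partial_xp_y)*u_x$, it follows from \eqref{kernel} and the Cauchy-Schwarz inequality that
\begin{equation}\label{F2}
|F_{yy}|\le E/y .
\end{equation}
Applying \eqref{kernel} to the nonnegative function $H-u$, we get $|F_y|\le(H-F)/y$.
By Lemma~\ref{lemPoisson}, $F\ge0$ for $y\ge s$. Hence
\begin{equation}\label{F3}
|F_y|\le H/T\qquad\hbox{for }y\ge T .
\end{equation}

\smallskip
{\bf Step 3.} {\it Lower bound.}
Write $\tau=T-s$ and $E_\theta=E(\tau+\theta T,s)$, and define
$$I(s)=F(\tau,s)+\int_0^1F(\tau+\theta T,s)\,\frac{d\theta}{2\sqrt\theta}.$$
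Let $s<T$. By \eqref{F2} and \eqref{F3}, for all $y\in[\tau,\tau+T]$,
$$|F_y(y,s)|\le\frac HT+\int_0^1\frac{E_\theta}{\theta+\tau/T}\,d\theta .$$
By \eqref{F1}, $\frac d{ds}F(\tau+\theta T,s)=E_\theta^2-2F_y(\tau+\theta T,s)$ for each $\theta\in[0,1]$.
Using Young's inequality, we deduce that
\begin{align*}
I'(s)&\ge\int_0^1\Bigl(\frac{E_\theta^2}{2\sqrt\theta}-\frac{4E_\theta}{\theta+\tau/T}\Bigr)d\theta-\frac{4H}T\\
&\ge-8\int_0^\infty\frac{\sqrt\theta\,d\theta}{(\theta+\tau/T)^2}-\frac{4H}T
=-4\pi\sqrt{\frac T\tau}-\frac{4H}T .
\end{align*}
We have $I(0)\ge0$ and $I(T)\le u(x_0,T)+H$. Integration over $(0,T)$ gives
$$u(x_0,T)\ge-5H-8\pi T\ge-10\,\omega-41\,T .$$

\smallskip
{\bf Step 4.} {\it Conclusion.}
We have proved \eqref{twosided} on $[0,T_{\max})$.
By Lemma~\ref{lemLocal}(i)-(ii), it follows that $T_{\max}=\infty$. Finally, \eqref{F1} gives
$$\int_0^TE^2(T+s,s)\,ds=F(2T,T)-F(T,0)\le H .$$
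For $T\ge1$ and $0\le s\le T$, the kernel of $G_{T-s}P_{T+s}$ is at least $c/T$ on $[-T,T]$,
with an absolute constant $c>0$. This proves \eqref{surface}.
\qed

\section{Proof of the genericity of fast fronts (Theorem~\ref{thmFast})}\label{SecFast}

\subsection{A fast wave packet}

The main step is the construction of periodic fronts which are fast at a time comparable to their period.

\begin{prop}\label{propFast}
There are absolute constants $\eta,C>0$ with the following property.
For all $\eps\in(0,\frac12]$ and $n\ge1$, there exist a periodic $u_0\in X$ with $\|u_0\|_X\le C\eps$
and a time $t\ge n$ such that $\sup u(t)>(\frac14+\eta)t$.
\end{prop}

\begin{proof}
{\bf Step 1.} {\it Choice of the data.}
We denote by $\langle f\rangle$ the mean of a periodic function $f$.
Let $A=1280$. We fix $B\ge1$ so large that
$$g(\theta):=\bigl(A+2-B(1-\cos\theta)\bigr)_+\quad\hbox{satisfies}\quad\langle g\rangle\le\tfrac1{64}.$$
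Let $\delta\in(0,\frac18]$ be a small absolute constant, to be fixed in Step 6. We require at once that
\begin{equation}\label{delta}
B\delta\le\tfrac18,\qquad\cosh\bigl((A+1)\delta\bigr)\le1+B^{-1}.
\end{equation}
We set
$$\eta=\delta^{4/3},\qquad\kappa=(B+21)\eta .$$
Let $R$ be an even integer and let $T=\delta R$. We take $R$ so large that
\begin{equation}\label{Tlarge}
T\ge64\log4,\qquad\eta T\ge\log(2/\eps),\qquad\eta T\ge3n+3 .
\end{equation}
The initial datum is $u_0=\log\psi_0$, where
$$\psi_0(x)=1+\eps\cos(x/2)\,\exp\bigl(BT(\cos(x/R)-1)\bigr).$$
It is $2\pi R$-periodic, and so is $u(t)$ by uniqueness.
We have $\osc u_0\le\log3$. Since $BT/R=B\delta\le1$, we also have $\|u_0\|_X\le C\eps$.
The function $\psi_0$ is entire, and for $y\ge0$
\begin{equation}\label{psi0}
|\psi_0(x+iy)|\le1+\exp\Bigl(\frac y2+BT\bigl(\cos(x/R)\cosh(y/R)-1\bigr)\Bigr),
\qquad\psi_0(iy)\ge\frac\eps2\,e^{y/2}.
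\end{equation}
So Lemma~\ref{lemExt}(ii) applies.
By \eqref{twosided}, $\osc u(t)\le12\log3+44t\le58T$ on $[0,T]$. Hence \eqref{vbound} gives
\begin{equation}\label{v20}
v(y,t)\le20T/y,\qquad y>0,\ 0\le t\le T .
\end{equation}

We shall show that the inequality
\begin{equation}\label{contr}
D(x,t):=\frac t4+\eta T-u(x,t)\ge0\qquad\hbox{on }\R\times[0,T]
\end{equation}
is impossible. This proves the proposition.
Indeed, there is then a time $t\le T$ with $\sup u(t)>t/4+\eta T\ge(\frac14+\eta)t$.
By \eqref{twosided}, $\sup u(t)\le3+3t$, so \eqref{Tlarge} gives $t\ge n$.
From now on we assume \eqref{contr}.

\smallskip
{\bf Step 2.} {\it Most of the front lags behind.}
We claim that
\begin{equation}\label{lag}
\langle D(t)\rangle\ge T/16\qquad\hbox{for }T/2\le t\le T .
\end{equation}
Fix such a $t$. By \eqref{delta} and \eqref{psi0},
$$|\psi_0(x+iy)|\le2e^{f(x)}\quad\hbox{for }0\le y\le(A+1)T,\qquad\hbox{where }f(x)=Tg(x/R).$$
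The function $f$ is Lipschitz with constant $B\delta\le\frac18$. Hence $G_te^f\le2e^{f+t/64}$.
We apply \eqref{line1} to the line of height $AT+t-\tau$, $0\le\tau\le t$.
Its slope is $a=-1$, so \eqref{v20} gives $\Theta\le20T/A=T/64$. Therefore
$$\bigl\langle\log|\psi(\cdot+iAT,t)|\bigr\rangle\le\log4+\frac T{64}+\frac T{64}+T\langle g\rangle\le\frac T{16}.$$
Since $\log|\psi|$ is subharmonic and periodic, its mean over the line of height $y$ is a convex function of $y$.
This function is even, so it is smallest at $y=0$.
Thus $\langle u(t)\rangle\le T/16$, and \eqref{lag} follows.

\smallskip
{\bf Step 3.} {\it A nonnegative concave function.}
Let $Y=\delta^{-2/3}T$. Then $Y\ge4T$, $Y/R=\delta^{1/3}$ and $\delta^{2/3}T=\eta Y$.
Since $\cosh r-1\le r^2$ on $[0,1]$, it follows from \eqref{psi0} and \eqref{Tlarge} that
$$M(Y,0)\le\log2+\frac Y2+B\eta Y\le\frac Y2+(B+1)\eta Y .$$
We apply \eqref{line2} to the fixed line of height $Y$. Since $20T^2/Y=20\eta Y$, estimate \eqref{v20} gives
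$$M(Y,t)\le\frac t4+\Bigl(\frac12+\kappa\Bigr)Y,\qquad0\le t\le T .$$
Define
$$m(y,t)=\frac t4+\eta T+\Bigl(\frac12+\kappa\Bigr)y-M(y,t).$$
This function is concave in $y$.
We have just seen that $m(Y,t)\ge0$, and $m(0,t)\ge0$ by \eqref{contr}. Hence
\begin{equation}\label{mpos}
m\ge0\qquad\hbox{on }[0,4T]\times[0,T].
\end{equation}
Let
$$Z(t)=\frac1{T^2}\int_T^{2T}m(y,t)\,dy\ \ge0 .$$
By concavity and \eqref{mpos}, we have $m(y,t)\le2m(y',t)$ for all $y,y'\in[T,2T]$.
For the same reasons, the one-sided derivatives satisfy $|m_y|\le m/T$ on $[T,2T]$. Consequently
\begin{equation}\label{mZ}
m\le2TZ\quad\hbox{and}\quad|m_y|\le2Z\quad\hbox{on }[T,2T],\qquad\int_T^{2T}|m_{yy}|\,dy\le4Z .
\end{equation}
Here $m_{yy}$ is the pointwise second derivative, which exists for almost every $y$.
Finally, the second inequality in \eqref{psi0} gives $m(y,0)\le\eta T+\kappa y+\log(2/\eps)$.
By \eqref{Tlarge}, it follows that
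\begin{equation}\label{Z0}
Z(0)\le4\kappa .
\end{equation}

\smallskip
{\bf Step 4.} {\it The nonlocal term at a maximum point.}
Let $y\in[T,2T]$ and $t\in[0,T]$, and let $x_*$ be a point where $|\psi(\cdot+iy,t)|$ is maximal.
We claim that, for an absolute constant $c_0>0$ which does not depend on $\delta$,
\begin{equation}\label{Vlow}
V(x_*,y,t)\ge-8Z(t)+c_0\,\delta\,{\bf 1}_{\{t\ge T/2\}}.
\end{equation}

The function $\frac t4+\eta T+(\frac12+\kappa)\im z-\log|\psi(z,t)|$ is superharmonic.
It is nonnegative for $0\le\im z\le2y$, by \eqref{mpos}.
It equals $D$ on the real axis, and it equals $m(y,t)$ at $x_*+iy$.
The Poisson formula for the domain $\{0<\im z<2y\}$ therefore gives
$$m(y,t)\ge\int_\R\frac{D(x_*+\xi,t)}{4y\cosh(\pi\xi/2y)}\,d\xi
\ge\frac1{4\pi y}\int_{-y}^yD(x_*+\xi,t)\,d\xi ,$$
where we used $\cosh(\pi/2)<\pi$. On the other hand, $V=\partial_yP_yD$, that is,
$$V(x_*,y,t)=\int_\R\frac{\xi^2-y^2}{\pi(\xi^2+y^2)^2}\,D(x_*+\xi,t)\,d\xi .$$
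This kernel is at least $-1/(\pi y^2)$ for $|\xi|\le y$, and it is positive elsewhere.
Since $y\le R/4$, it is at least $cR^{-2}$ on the period $[R,(1+2\pi)R]$, with an absolute constant $c>0$.
As $D\ge0$, we obtain
$$V(x_*,y,t)\ge-\frac{4m(y,t)}y+\frac{2\pi c}R\,\langle D(t)\rangle .$$
In view of \eqref{lag}, \eqref{mZ} and $T=\delta R$, this proves \eqref{Vlow}.

\smallskip
{\bf Step 5.} {\it A reverse differential inequality.}
By Lemma~\ref{lemExt}(ii), $e^M=\max_x|\psi|$ is Lipschitz on $[T,2T]\times[0,T]$.
It is bounded away from zero by \eqref{Mmono}. So $M$ and $Z$ are Lipschitz.
For almost every $t$, the following holds for almost every $y$:
$M$ is differentiable at $(y,t)$, and the convex function $M(\cdot,t)$ has a second order Taylor expansion at $y$.

Fix such a point in the open rectangle, and let $x_*$ be as in Step 4.
Near $(x_*+iy,t)$ the function $\psi$ does not vanish, and $S=\log|\psi|$ is harmonic in $(x,y)$.
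We divide \eqref{lin} by $\psi$ and take real parts. Since $\psi_z/\psi=S_x-iS_y$, we find
$$S_t=-S_{yy}+S_x^2-S_y^2+S_y+V .$$
Now $S(x_*,\cdot,\cdot)\le M$, with equality at $(y,t)$.
At this point we thus have $S_t=M_t$, $S_y=M_y$ and $S_{yy}\le M_{yy}$. Hence
$$M_t\ge-M_{yy}+\frac14-\Bigl(M_y-\frac12\Bigr)^2+V(x_*,y,t).$$
In terms of $m$, this reads
$$m_t\le|m_{yy}|+(\kappa-m_y)^2-V(x_*,y,t).$$
We average over $y\in[T,2T]$ and use \eqref{mZ} and \eqref{Vlow}. For almost every $t\in(0,T)$,
\begin{equation}\label{ODE}
TZ'\le\frac{4Z}T+2\kappa^2+8Z^2+8Z-c_0\,\delta\,{\bf 1}_{\{t\ge T/2\}}.
\end{equation}

\smallskip
{\bf Step 6.} {\it Conclusion.}
Recall that $\kappa=(B+21)\delta^{4/3}$, and that $B$ and $c_0$ do not depend on $\delta$, $\eps$ or $n$.
We fix $\delta$ so small that, in addition to \eqref{delta},
$$5e^{20}\kappa<1\qquad\hbox{and}\qquad(6+100e^{20})\kappa<c_0\delta/2 .$$
As long as $Z\le1$, inequality \eqref{ODE} gives
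$$TZ'\le20Z+2\kappa-c_0\,\delta\,{\bf 1}_{\{t\ge T/2\}}.$$
By \eqref{Z0} and Gronwall's lemma, $Z\le5e^{20}\kappa<1$ on the whole of $[0,T]$.
We insert this bound and integrate over $(0,T)$. This gives
$$0\le Z(T)\le4\kappa+100e^{20}\kappa+2\kappa-c_0\delta/2<0 .$$
So \eqref{contr} is impossible.
\end{proof}

\subsection{Proof of Theorem~\ref{thmFast}}

Let $\eta$ be as in Proposition~\ref{propFast}.
For an integer $n\ge1$, let $\mathcal G_n$ be the set of $u_0\in X_0$ whose solution satisfies
\begin{equation}\label{Gn}
u(x,t)>(\tfrac14+\eta)t\qquad\hbox{for some }x\in\R\hbox{ and some }t\ge n .
\end{equation}
This set is invariant under translations.
It is open, by Theorem~\ref{thmSpeed} and Lemma~\ref{lemLocal}(iii).

We show that it is dense. Let $f\in X_0$ and $\eps\in(0,\frac12]$.
Proposition~\ref{propFast} provides a periodic datum $q$, with $\|q\|_X\le C\eps$, whose solution satisfies \eqref{Gn}.
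Let $\rho$ be a fixed smooth function with compact support, equal to $1$ near $0$, and set
$$f_j(x)=f(x+j)+\rho(x/j)\,q(x),\qquad j\ge1 .$$
The sequence $(f_j)$ is bounded in $X_0$ and converges to $q$ locally uniformly.
By Theorem~\ref{thmSpeed} and Lemma~\ref{lemLocal}(iii), $f_j\in\mathcal G_n$ for large $j$.
Then $f_j(\cdot-j)\in\mathcal G_n$, and $\|f_j(\cdot-j)-f\|_X\le C'\eps$ with $C'$ independent of $\eps$ and $j$.

By Baire's theorem, $\mathcal G=\bigcap_n\mathcal G_n$ is a dense $G_\delta$ subset of $X_0$.
Every $u_0\in\mathcal G$ satisfies $c(u)\ge\frac14+\eta$.
\qed

\section{Thin fronts and ancient solutions: proof of Proposition~\ref{propThin} and Theorem~\ref{thmAncient}}
\label{SecThin}

\subsection{Proof of Proposition~\ref{propThin}}

Let $a>0$. We apply \eqref{line2} to the line of height $a\tau$, $1\le\tau\le t$.
Together with \eqref{Mmono}, this gives
\begin{equation}\label{thin}
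\sup u(t)\le M(a,1)+\frac{(1+a)^2}4\,(t-1)+\int_1^tv(a\tau,\tau)\,d\tau .
\end{equation}
By \eqref{vbound}, $\limsup_{\tau\to\infty}v(a\tau,\tau)\le w/(\pi a)$.
We divide by $t$ and let $t\to\infty$.
\qed

\smallskip
Let us also justify Remark~\ref{remPer}(i).
If $u_0$ is $L$-periodic, expansion in Fourier series gives $v(y,t)\le C_Le^{-2\pi y/L}\osc u(t)$ for $y\ge1$.
By \eqref{twosided}, the integral in \eqref{thin} is then bounded above as $t\to\infty$.
So $c(u)\le(1+a)^2/4$ for every $a>0$.

\subsection{Proof of Theorem~\ref{thmAncient}}

As in the Liouville theorems for the heat equation and for diffusive Hamilton-Jacobi equations \cite{LY,CS},
we first send the initial time to $-\infty$ in the a priori estimate. Theorem~\ref{thmLY} gives
$$\Lambda u(t)\le2+\sqrt{\frac{\osc u(s)}{t-s}},\qquad s<t<0 ,$$
and hence $\Lambda u\le2$.

Fix $t<0$. For $T>0$, let $\Omega(T)=\max_{t-T\le s\le t}\osc u(s)$. By assumption, $\Omega(T)=o(T)$ as $T\to\infty$.
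Lemma~\ref{lemPoisson} gives $\inf u(t-T)\le\sup u(t)$, and therefore
$$M(0,t-T)\le\sup u(t)+\Omega(T).$$
We apply \eqref{line2} on $[t-T,t]$ to the line which starts at height $0$ and has slope $1$.
Using both bounds in \eqref{vbound}, we obtain
$$M(T,t)\le\sup u(t)+\Omega(T)+T+\int_0^T\min\Bigl(2,\frac{\Omega(T)}{\pi y}\Bigr)dy=T+o(T).$$
Since $M(\cdot,t)$ is convex and even, it follows that $M(y,t)\le M(0,t)+|y|$ for all $y\in\R$.
This is the first assertion. Lemma~\ref{lemBern} now gives
$$\Lambda u(t)\le1+\frac{\osc u(t)}y,\qquad y>0,$$
and we let $y\to\infty$.
\qed

\section{Appendix}

For completeness we recall the local theory. The arguments are the standard ones for semilinear parabolic equations.

\begin{lem}\label{lemLocal}
(i) Each $u_0\in X$ is the initial value of a unique solution on a maximal interval $[0,T_{\max})$.
If $T_{\max}<\infty$, then $\|u(t)\|_X$ is unbounded as $t\to T_{\max}$.

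(ii) If $u$ is a solution on a bounded interval $[0,T)$ and $|u|\le K$,
then $\|u(t)\|_X$ is bounded by a constant depending only on $K$, $T$ and $\|u(0)\|_X$.

(iii) Let $u$ and $u^j$, $j\ge1$, be uniformly bounded solutions on $[0,T]$.
Assume that $(u^j(0))$ is bounded in $X$ and converges to $u(0)$ locally uniformly.
Then $u^j\to u$ locally uniformly on $\R\times[0,T]$.
\end{lem}

\begin{proof}
Let $C_b^\alpha$ be the H\"older space of bounded functions, with norm $|\cdot|_\alpha$.
The operator $\Lambda$ is bounded from $C_b^{3/2}$ to $C_b^{1/2}$ (see \cite[Section 2]{Sil}).
So the map $N(u)=u_x^2+\Lambda u$ is Lipschitz from bounded subsets of $C_b^{3/2}$ into $C_b^{1/2}$.
We also have
$$\|G_tf\|_X\le C(1+t^{-3/4})|f|_{1/2},\qquad|G_tf|_{3/2}\le C(1+t^{-3/4})\|f\|_\infty .$$

(i) We apply the contraction principle in $C([0,T];X)$ to the equation
\begin{equation}\label{Duh}
u(t)=G_tu_0+\int_0^tG_{t-s}N(u(s))\,ds ,
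\end{equation}
with $T$ depending only on $\|u_0\|_X$.
By the singular Gronwall lemma, uniqueness holds even among solutions of \eqref{Duh} which are merely bounded in $C_b^{3/2}$.

(ii) The function $\psi=e^u$ lies between $e^{-K}$ and $e^K$, and it solves $\psi_t-\psi_{xx}=\psi\Lambda u$.
By interpolation, $\|\psi_x\|_\infty|\psi|_{1/2}\le C\|\psi\|_\infty|\psi|_{3/2}$.
Since $u_x=\psi_x/\psi$, it follows that $|u|_{3/2}\le C_K|\psi|_{3/2}$,
and hence $\|\psi\Lambda u\|_\infty\le C_K|\psi|_{3/2}$.
Duhamel's formula for $\psi$ and the singular Gronwall lemma now bound $|\psi(t)|_{3/2}$ on $[0,T)$.
So $N(u)$ is bounded in $C_b^{1/2}$, and \eqref{Duh} bounds $u$ in $X$.

(iii) By (ii), the $u^j$ are bounded in $X$, uniformly in time. By the equation, the $u^j_t$ are uniformly bounded.
So each subsequence has a further subsequence along which $u^j$ and $u^j_x$ converge locally uniformly.
Along it, $\Lambda u^j$ converges pointwise and boundedly, by dominated convergence.
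The limit is bounded in $C_b^{3/2}$ and solves \eqref{Duh} with $u_0=u(0)$. It is therefore equal to $u$.
\end{proof}

\end{document}
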